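\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\expi}{{\rm ex}_{\Pi}}
\newcommand{\one}{\mathbf 1}
\newcommand{\TT}{\mathbb T}

\title{Extremal products in locally sparse multigraphs of large multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multigraph is an $(s,q)$-graph if no $s$ of its vertices span more than $q$ edges. Mubayi and Terry asked for the largest product of the edge multiplicities in an $(s,q)$-graph on $n$ vertices. We determine this product up to a factor $e^{O(n)}$ for every $s$ and every $q\ge s^C$, where $C$ is an absolute constant. This is the product analogue of the F\"uredi--K\"undgen theorem on sums. Throughout this range we also prove stability, count the $(s,q)$-graphs, and describe their typical structure.

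For the least $q$ giving each density we find all extremal multigraphs when $n$ is large. This proves the exact form of a conjecture of Day, Falgas-Ravry and Treglown for large multiplicities. We show that the conjecture is false in general, and that $s^C$ cannot be replaced by $s^3/2$.
\end{abstract}

\section{Introduction}

A \emph{multigraph} $G=(V,w)$ assigns a multiplicity $w(uv)\in\mathbb N=\{0,1,\dots\}$ to each pair of vertices of a finite set $V$. We write $P(G)$ for the product of the multiplicities.

\begin{definition}
Let $s\ge2$ and $q\ge0$. Then $F(n,s,q)$ consists of the multigraphs on $[n]$ in which the multiplicities inside each $s$-set sum to at most $q$. Put
\[
\expi(n,s,q)=\max\{P(G):G\in F(n,s,q)\},\qquad
\expi(s,q)=\lim_{n\to\infty}\expi(n,s,q)^{1/\binom n2},
\]
and let $\mathcal P(n,s,q)$ be the set of multigraphs attaining the maximum.
\end{definition}

The corresponding problem for sums was studied by Bondy and Tuza \cite{BT} and by F\"uredi and K\"undgen \cite{FK}. Its answer involves the following numbers.

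\begin{definition}
For real $m$ and $t\in\mathbb N$ put
\[
q_m(t)=\sum_{i=1}^{t-1}\lceil mi\rceil,\qquad
q_m^+(t)=\sum_{i=1}^{t-1}(\lfloor mi\rfloor+1),\qquad
m(s,q)=\min\{m:q^+_m(s)>q\}.
\]
\end{definition}

Thus $m(s,q)$ is the unique fraction $m=p/r$ in lowest terms with $r<s$ and $q_m(s)\le q<q_m^+(s)$. This interval contains $\lfloor(s-1)/r\rfloor$ values of $q$, and $\lfloor m\rfloor=\lfloor q/\binom s2\rfloor$. It is proved in \cite{FK} that for $q>(s-1)\binom s2$ the largest sum of multiplicities in $F(n,s,q)$ is $m(s,q)\binom n2+O(n)$.

Mubayi and Terry \cite{MT1,MT2} introduced the product problem and showed that it governs the size of $F(n,s,q)$. They found $\expi(s,q)$ for $a\binom s2-s/2\le q\le a\binom s2+s-2$, and for $(s,q)=(4,9)$ and $(4,15)$. Day, Falgas-Ravry and Treglown \cite{DFT} conjectured the exact answer at $q=q_m(s)$ for a family of fractions $m$, and proved several cases. Falgas-Ravry \cite{FR} settled another infinite family of cases asymptotically.

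The closest work to ours is that of Falgas-Ravry, Mond, Sarkar and Souza \cite{FMSS}. For large multiplicities they proved the asymptotic form of the conjecture, extended it to more general constructions, and obtained stability. They also resolved a conjecture from \cite{FR} that $\expi(s,q)$ is constant on the intervals belonging to $m=a+1-1/r$. They remark that their tools could in principle treat any further specific case of large multiplicity, but that the computations become prohibitive.

Here we treat all fractions $m$, and all $q$ in the interval of $m$, by one argument. The only hypothesis is a polynomial lower bound on $q$, and we show that some such bound is necessary.

\section{Main Results}

Following \cite{FMSS}, a \emph{pattern} is a symmetric integer matrix $W$ indexed by a finite set $V$. A \emph{blow-up} of $W$ on $[n]$ is obtained from a map $\phi:[n]\to V$ by setting $w(uv)=W_{\phi(u)\phi(v)}$. Two multigraphs on $[n]$ are \emph{$\delta$-close} if they differ on at most $\delta n^2$ pairs. Logarithms are natural.

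\subsection{The case $q\ge s^C$}

The patterns below are those of \cite{FK}. They are the iterated constructions of \cite{DFT} and the generalised Tur\'an patterns of \cite{FMSS}.

\begin{definition}\label{def:T}
Let $m$ be rational. Put $m_1=m$ and $b_i=\lfloor m_i\rfloor$. As long as $m_i\notin\mathbb Z$, define $m_{i+1}$ by
\[
\frac1{b_i+1-m_i}=1+\frac1{b_i+1-m_{i+1}}.
\]
The denominators decrease, so the process stops at an integer $m_k=b_k$. The pattern $T=T_m$ on $[k]$ has $T_{ii}=b_i$, and $T_{il}=b_i+1$ for $i<l$. If $b_k\ge1$, put $\pi_k=\log b_k$ and
\[
\frac1{\log(b_i+1)-\pi_i}=\frac1{\log(b_i+1)-\log b_i}+\frac1{\log(b_i+1)-\pi_{i+1}}\qquad(i<k).
\]
Write $\pi(m)=\pi_1$. Let $\TT_m(n)$ be the set of blow-ups of $T_m$ on $[n]$ with the largest product.
\end{definition}

\begin{theorem}\label{main}
There is an absolute constant $C$ such that the following holds for all integers $s\ge2$ and $q\ge s^C$, with $m=m(s,q)$.
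\begin{itemize}
\item (Extremal) We have $\expi(n,s,q)=e^{\pi(m)\binom n2+O(n)}$, and so $\expi(s,q)=e^{\pi(m)}$. If $q=q_m(s)$, then $\mathcal P(n,s,q)=\TT_m(n)$ for all sufficiently large $n$.
\item (Stability) For every $\delta>0$ there is $\epsilon>0$ such that, for large $n$, every $G\in F(n,s,q)$ with $P(G)\ge e^{(1-\epsilon)\pi(m)\binom n2}$ is $\delta$-close to a member of $\TT_m(n)$.
\end{itemize}
\end{theorem}

For example, let $s=7$ and let $a$ be large. Both $q=21a+9$ and $q=21a+10$ give $m=a+\frac13$ and $(b_1,b_2)=(a,a-1)$, so they have the same product density.

\subsection{The case of smaller $q$}

The conjecture of Day, Falgas-Ravry and Treglown \cite[Conjecture 3.2]{DFT} concerns the patterns $T_m$ with $(b_1,\dots,b_k)=(a,\dots,a,a-d)$, where $0\le d<a$. For $k\ge2$ the denominator of $m$ is $(k-1)(d+1)+1$. The conjecture states that if $s$ exceeds this denominator and $q=q_m(s)$, then $\TT_m(n)\subseteq\mathcal P(n,s,q)$ for large $n$.

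Theorem \ref{main} proves this for $a\ge s^C$. For the least admissible $s$, the asymptotic form was proved in \cite{FMSS} when $a>d^2+d$. In general the conjecture fails, even asymptotically, and it does so for $k=2$.

\begin{theorem}\label{counter}
Let $m=a+\frac1{d+2}$ and $q=q_m(s)$. Then $\expi(s,q)>e^{\pi(m)}$ in each of the following cases.
\begin{enumerate}[(i)]
\item $d$ is sufficiently large, $d<a\le 21d/20$ and $s=d+3$.
\item $d=2$, $a\ge3$, and $s$ is sufficiently large in terms of $a$.
\end{enumerate}
\end{theorem}

Taking $a=\lfloor21d/20\rfloor$ in (i) gives $q\sim0.525s^3$. So for large $s$ the true threshold in Theorem \ref{main} lies between $s^3/2$ and $s^C$. We have not closed this gap, and we ask whether $q\ge Cs^3$ suffices. Below the threshold the problem remains open in general.

\subsection{Enumeration and typical structure}

Let $G^+$ be obtained from $G$ by adding $1$ to every multiplicity. Write $G\le H$ if each multiplicity in $G$ is at most the corresponding one in $H$.

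\begin{theorem}\label{count}
Let $s\ge2$, $q\ge s^C$ and $m=m(s,q)$. Then $|F(n,s,q)|=e^{\pi(m+1)\binom n2+o(n^2)}$. Moreover, for every $\delta>0$ there is $\beta>0$ with the following property. For large $n$, all but a $2^{-\beta n^2}$ fraction of the members of $F(n,s,q)$ are $\delta$-close to some $G'\le H$ with $H^+\in\TT_{m+1}(n)$.
\end{theorem}

\section{Proof of Theorem \ref{count}}

We deduce Theorem \ref{count} from Theorem \ref{main} and the following result.

\begin{theorem}[Mubayi--Terry {\cite[Theorems 1 and 2]{MT2}}]\label{MT}
Suppose $\lambda=\expi(s,q+\binom s2)>1$. Then $|F(n,s,q)|=\lambda^{(1+o(1))\binom n2}$. For every $\epsilon>0$ there is $\beta>0$ such that, for large $n$, all but a $2^{-\beta n^2}$ fraction of the $G\in F(n,s,q)$ satisfy $G\le G_1$ for some $G_1\in F(n,s,q)$ with $P(G_1^+)>\lambda^{(1-\epsilon)\binom n2}$.
\end{theorem}

\noindent{\bf Proof of Theorem \ref{count}.}
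Since $m(s,q+\binom s2)=m+1$, we have $\lambda=e^{\pi(m+1)}$, which gives the count. Take $\epsilon$ from Theorem \ref{main} (Stability) for $(s,q+\binom s2)$. Then each $G_1^+$ in Theorem \ref{MT} is $\delta$-close to some $H^+\in\TT_{m+1}(n)$. The pairwise minimum $G'$ of $G$ and $H$ differs from $G$ only where $G_1$ and $H$ differ. \qed

\section{Patterns}

Fix $s\ge2$. For a vector $\xi$, let $|\xi|$ be the sum of its entries, $\xi(U)$ the sum over $U$, and $\|\xi\|$ the Euclidean norm. Functions are applied to matrices entrywise.

A \emph{multiset} in a pattern $W$ is a vector $z\in\mathbb N^V$, and a vertex $u$ is identified with the unit vector $e_u$. Put
\[
S(z)=\tfrac12\Big(z^{\top}Wz-\sum_u z_uW_{uu}\Big),\qquad D(z)=S(z)-q^+_m(|z|).
\]
Thus $S(z)$ counts the edges of the blow-up with part sizes $z_u$, and $S(z+u)=S(z)+(Wz)_u$. We call $W$ \emph{$m$-sparse} if $D(z)<0$ whenever $|z|=s$. A \emph{shift} adds the same integer to $m$ and to every entry of $W$. It preserves $D$, and it adds that integer to every entry of $T_m$.

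\begin{lemma}\label{hered}
If $|z|\ge2$ and $D(z)\ge0$, then $D(z-v)\ge0$ for some $v$ in $z$. In particular, in an $m$-sparse pattern $D(z)<0$ whenever $|z|\ge s$.
\end{lemma}
\begin{proof}
Let $t=|z|$. Pairing the terms $i$ and $t-1-i$ gives
\[
2q_m^+(t)\le t(\lfloor m(t-1)\rfloor+2)-2<t\big(q^+_m(t)-q^+_m(t-1)+1\big).
\]
Hence $\sum_vz_vS(z-v)=(t-2)S(z)\ge(t-2)q_m^+(t)>t(q_m^+(t-1)-1)$.
\end{proof}

The next lemma is the averaging argument of \cite{FK}.

\begin{lemma}\label{FKlem}
If $W$ is $m$-sparse, then $\xi^\top W\xi\le m|\xi|^2$ for all $\xi\ge0$.
\end{lemma}
\begin{proof}
Let $x$ maximise $x^\top Wx$ over probability vectors, and suppose that the maximum $\sigma$ exceeds $m$. On the support of $x$ we have $(Wx)_u=\sigma$. So every nonempty multiset $z$ in the support has $\sum_ux_u(Wz)_u>m|z|$. Some $u$ in the support therefore has $(Wz)_u\ge\lfloor m|z|\rfloor+1$. Adding vertices one at a time gives an $s$-multiset with $D\ge0$, a contradiction.
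\end{proof}

\begin{lemma}\label{euclid}
Let $0<m<1$ and $m'=2-1/m$. Then
\[
q_m(t)=\max_{0\le c\le t}\big((t-c)c+q_{m'}(c)\big),
\]
and the maximum is attained at $c=\lceil mt\rceil$. Also $q^+_m(s)=(s-c)c+q^+_{m'}(c)$ for $c=\lfloor ms\rfloor+1$.
\end{lemma}
\begin{proof}
Let $\Phi(t,c)=(t-c)c+q_{m'}(c)$. The difference $\Phi(t,c+1)-\Phi(t,c)=t-1-\lfloor c/m\rfloor$ is nonnegative exactly when $c<mt$. So the maximum is at $c=\lceil mt\rceil$.

For this $c$ we have $\Phi(t+1,c)=\Phi(t,c)+\lceil mt\rceil$. If $\lceil m(t+1)\rceil=c+1$, then $\lfloor c/m\rfloor=t$, so $\Phi(t+1,c+1)=\Phi(t+1,c)$. The first identity follows by induction on $t$. Applying it to $m+\epsilon$ for small $\epsilon>0$ gives the second.
\end{proof}

For the rest of this section let $m=p/r$ in lowest terms and $T=T_m$, with rows $T_1,\dots,T_k$. Let $r_i$ be the denominator of $m_i$, let $r_{k+1}=0$, and put $Y_i=r_i-r_{i+1}$. For $i<k$, Definition \ref{def:T} gives
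\[
m_i=b_i+\frac{r_{i+1}}{r_i},\qquad m_{i+1}=b_i+2-\frac{r_i}{r_{i+1}}.
\]
Hence $Y_i\ge1$, $|Y|=r$, $k\le r$, and $b_1\ge\dots\ge b_k>b_1-r$.

In inductions on $k$ we shift so that $b_1=0$. Then $T_1=(0,1,\dots,1)$ and $Y_1=r-p$. Deleting the first index leaves the pattern and the vector $Y$ of $m'=(2p-r)/p$.

\begin{lemma}\label{Tfacts}
We have $TY=p\one$. Every multiset $z$ in $T$ has $S(z)\le q_m(|z|)$, with equality for $z=jY$ and $z=jY+e_i$, where $j\in\mathbb N$.
\end{lemma}
\begin{proof}
The case $k=1$ is clear. Otherwise let $b_1=0$. Then $(TY)_1=p$, and $(TY)_i=(r-p)+(2p-r)=p$ for $i>1$ by induction. The inequality, and equality for $jY$, follow from Lemma \ref{euclid} and induction, with $c=|z|-z_1$. Adding $e_i$ to $jY$ adds $jp=\lceil mjr\rceil$ to $S$.
\end{proof}

Suppose now that we shift so that $b_1=-1$. Let $\one_i$ be the indicator vector of $\{i,\dots,k\}$. Comparing entries shows that every function $\varphi$ with $\varphi(0)=0$ satisfies
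\begin{equation}\label{laminar}
-\varphi(T)=\sum_{i=2}^k\big(\varphi(b_{i-1}+1)-\varphi(b_i+1)\big)\one_i\one_i^\top+\sum_{i=1}^k\big(\varphi(b_i+1)-\varphi(b_i)\big)e_ie_i^\top .
\end{equation}
If $\varphi$ is increasing, then all the coefficients are nonnegative.

\begin{lemma}\label{alpha}
Suppose $b_k\ge1$, and let $a=b_1$ and $\pi=\pi(m)$. There is a positive probability vector $\alpha$ with $(\log T)\alpha=\pi\one$. Every real vector $\nu$ with $|\nu|=1$ satisfies
\[
\nu^\top(\log T)\nu\le\pi-\|\nu-\alpha\|^2/(a+1).
\]
In particular $\pi\ge\log a$.
\end{lemma}
\begin{proof}
The existence of $\alpha$ is clear for $k=1$. Otherwise take $\alpha=(t,(1-t)\alpha')$, where $\alpha'$ is the vector for $m_2$ and
\[
t(\log(a+1)-\log a)=(1-t)(\log(a+1)-\pi_2).
\]
Both sides equal $\log(a+1)-\pi$, which gives $(\log T)\alpha=\pi\one$.

It follows that $\nu^\top(\log T)\nu=\pi+(\nu-\alpha)^\top(\log T)(\nu-\alpha)$. Since $|\nu-\alpha|=0$, we may replace $\log T$ in the last term by $\log(T/(a+1))$. Now apply \eqref{laminar} to the shifted pattern with $\varphi(w)=\log(1+\frac w{a+1})$. The coefficients of the $e_ie_i^\top$ are at least $1/(a+1)$, which proves the inequality. For the last claim take $\nu=e_1$.
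\end{proof}

The next two lemmas describe the ways in which a new vertex can be joined to $T$. The inequality in the first is the hypermetric inequality for a tree metric (see \cite{DL}), which we prove directly. Put $\langle \rho,\rho'\rangle=\sum_iY_i\rho_i\rho_i'$ and $\|\rho\|_Y^2=\langle\rho,\rho\rangle$.

\begin{lemma}\label{hyper}
Let $\rho\in\mathbb Z^k$ satisfy $Y\cdot\rho=p$. Then $\rho=T\tau$ for some $\tau\in\mathbb Z^k$ with $|\tau|=1$. If $\rho$ is not a row of $T$, then
\[
\|\rho\|_Y^2\ge\sum_i\tau_i\|T_i\|_Y^2+2.
\]
\end{lemma}
\begin{proof}
The vector $T_i-T_{i+1}$ is orthogonal to $Y$, vanishes before coordinate $i$, and equals $-1$ there. We can therefore clear the first $k-1$ coordinates of $\rho-T_1$ using integer multiples of these vectors. What remains is orthogonal to $Y$, so it is zero. This gives $\tau$.

Let $d_{il}=\|T_i-T_l\|_Y^2$. Coordinate $i+1$ of $T_i-T_{i+1}$ is $b_i-b_{i+1}+1\ge1$, and the later coordinates all equal $b_i-b_{i+1}$. Hence
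\[
\sigma_i:=d_{i,i+1}-Y_i-Y_{i+1}\ge0.
\]
For $l>i+1$, the vector $T_{i+1}-T_l$ is orthogonal to $Y$, vanishes before coordinate $i+1$, and equals $-1$ there. So $\langle T_i-T_{i+1},T_{i+1}-T_l\rangle=-Y_{i+1}$, that is, $d_{il}=d_{i,i+1}+d_{i+1,l}-2Y_{i+1}$. Consequently $d_{il}=Y_i+Y_l+\sigma_i+\dots+\sigma_{l-1}$ for all $i<l$.

Writing $N_t=\tau_1+\dots+\tau_t$, we obtain
\[
\|\rho\|_Y^2-\sum_i\tau_i\|T_i\|^2_Y=-\sum_{i<l}\tau_i\tau_ld_{il}
=\sum_iY_i\tau_i(\tau_i-1)+\sum_{t<k}\sigma_tN_t(N_t-1).
\]
Every term on the right is nonnegative. The first sum is at least $2$ unless all $\tau_i\in\{0,1\}$, in which case $\rho$ is a row of $T$.
\end{proof}

\begin{lemma}\label{row}
Let $\rho\in\mathbb Z^k$ satisfy $Y\cdot\rho=p$. Suppose $S(z)+z\cdot\rho\le q_m(|z|+1)$ for every multiset $z$ in $T$ with $|z|\le r$. Then $\rho$ is a row of $T$.
\end{lemma}
\begin{proof}
This is clear for $k=1$. Otherwise shift $\rho$ together with $T$ so that $b_1=0$. Taking $z=e_i$ gives $\rho_i\le1$. Taking $z=Y-e_1$, for which $S(z)=q_m(r)-p$, gives $\rho_1\ge0$.

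If $\rho_1=0$, then $\sum_{i>1}Y_i\rho_i=p=\sum_{i>1}Y_i$, so $\rho=T_1$.

Suppose $\rho_1=1$. Then $\rho'=(\rho_2,\dots,\rho_k)$ has $\sum_{i>1}Y_i\rho_i=2p-r$. Given a multiset $z'$ on $\{2,\dots,k\}$ of size $c-1\le p$, choose $t\le r+1$ with $\lceil mt\rceil=c$. The hypothesis for $z=(t-c,z')$, together with Lemma \ref{euclid}, gives $S(z')+z'\cdot\rho'\le q_{m'}(c)$. By induction $\rho'$ is a row of $T_{m'}$, and so $\rho$ is a row of $T$.
\end{proof}

\section{Stability}

This section contains the main argument. We first show that a pattern with nearly extremal sum looks like $T_m$, except possibly inside the last part. We then adjoin a perfect copy of $T_m$ to the pattern. Lemma \ref{FKlem}, applied to the enlarged pattern, controls the remaining errors exactly.

We write $O^*(Z)$ for a quantity of absolute value at most $s^cZ$, where $c$ is an absolute constant. For a probability vector $x$, we call $x(U)$ the \emph{measure} of $U$.

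\subsection{Patterns with nearly extremal sum}

We split off one part at a time, in the spirit of Erd\H os's proof of Tur\'an's theorem \cite{E}.

\begin{lemma}\label{onelevel}
Let $0<m<1$ have denominator $r<s$, let $m'=2-1/m$, and let $0<\theta\le1/(4s^3)$. Suppose $W$ is $m$-sparse and $x$ is a probability vector with $(Wx)_u\ge m-\theta$ for all $u$. Then there are disjoint $A,B\subseteq V$ such that
\begin{enumerate}[(i)]
\item $x(A\cup B)\ge1-2s^2\theta$;
\item $W\le0$ on $A\times A$ and $W\le1$ on $A\times B$;
\item the restriction of $W$ to $B$ is $m'$-sparse.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R$ be the largest size of a multiset with $D\ge0$. By Lemma \ref{hered}, $1\le R<s$. Call a multiset $y$ \emph{maximal} if $|y|=R$ and $D(y)\ge0$.

For maximal $y$ and any $u$ we have $D(y+u)<0$, and so $(Wy)_u\le\lfloor mR\rfloor-D(y)$. On the other hand,
\[
\sum_ux_u(Wy)_u\ge(m-\theta)R>mR-1/r\ge\lceil mR\rceil-1.
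\]
It follows that $\ell=mR$ is an integer, so $R\ge2$. It also follows that every maximal $y$ satisfies
\begin{equation}\label{bal}
D(y)=0,\qquad (Wy)_u\le\ell\ \text{ for all }u,\qquad x\{u:(Wy)_u\ne\ell\}\le s\theta.
\end{equation}

By Lemma \ref{hered} there is $z$ with $|z|=R-1$ and $D(z)\ge0$. Put $h(u)=\ell-(Wz)_u$. Since $q_m^+(R)-q_m^+(R-1)=\ell$, we have $D(z+u)=D(z)-h(u)$. By \eqref{bal} this is at most $0$, so $h\ge0$. Also $\sum_ux_uh(u)\le m+s\theta$. Therefore $A=\{u:h(u)=0\}$ has measure at least $1-m-s\theta\ge1/(2s)$.

For each $v\in A$ the multiset $z+v$ is maximal. By \eqref{bal}, $W_{uv}\le h(u)$ for all $u$, and the set $X_v=\{u:W_{uv}\ne h(u)\}$ has measure at most $s\theta$. In particular $W\le0$ on $A\times A$.

Fix a maximal $y$ and let $U=\{u:(Wy)_u=\ell\}$. For $u,v\in U$ we have $D(y+u+v)=W_{uv}-2$, so $W_{uv}\le1$. Choose $v_1\in A\cap U$. Then choose $v_2,\dots,v_s\in A$, not necessarily distinct, with $v_i\notin X_{v_1}\cup\dots\cup X_{v_{i-1}}$. This is possible because $s^2\theta<1/(2s)$, and it gives $W_{v_iv_l}=0$ for $i\ne l$. Let
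\[
B=U\setminus(A\cup X_{v_1}\cup\dots\cup X_{v_s}).
\]
Then (i) holds. For $u\in B$ we have $1\le h(u)=W_{uv_1}\le1$. This proves (ii) and shows that $W_{uv_i}=1$ for all $i$.

Let $c=\lfloor ms\rfloor+1\le s$. Suppose a $c$-multiset in $B$ had $S\ge q^+_{m'}(c)$. By Lemma \ref{euclid}, adding $v_1,\dots,v_{s-c}$ would give an $s$-multiset with $S\ge q_m^+(s)$. So there is no such $c$-multiset, and Lemma \ref{hered} gives (iii).
\end{proof}

\begin{lemma}\label{rough}
There is an absolute constant $C_1$ such that the following holds. Let $m$ have denominator $r<s$, let $T=T_m$, and let $0<\theta\le s^{-C_1}$. Suppose $W$ is $m$-sparse, $|W_{uv}-m|\le2s^4$ for all $u,v$, and $x$ is a probability vector with $x^\top Wx\ge m-\theta^2$. Then there is a map $\phi:V\to[k]$ whose fibres $V_i$ satisfy
\[
x(V_i)=Y_i/r+O^*(\theta),\qquad
\sum_{(u,v)\notin V_k\times V_k}x_ux_v\,|W_{uv}-T_{\phi(u)\phi(v)}|=O^*(\theta).
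\]
\end{lemma}
\begin{proof}
Let $Q_i(\xi)=m_i|\xi|^2-\xi^\top W\xi$. The coefficients of this quadratic form are at most $L=3s^4$ in absolute value. By Lemma \ref{FKlem}, $Q_i(\xi)\ge0$ if $\xi\ge0$ has $m_i$-sparse support. Put $K=4(s+1)s^4L$ and $H=3sK$.

We construct vectors $x=\xi^1\ge\dots\ge\xi^k\ge0$ such that $\xi^i$ has $m_i$-sparse support and
\begin{equation}\label{track}
Q_i(\xi^i)\le(1+1/s)^{i-1}iK\theta^2\le H\theta^2,\qquad
\big|\,|\xi^i|-r_i/r\,\big|\le2(i-1)H\theta.
\end{equation}
This holds for $i=1$. Suppose we have $\xi^i$, where $i<k$.

Let $\zeta$ minimise $Q_i(\zeta)-2\theta|\zeta|$ subject to $0\le\zeta\le\xi^i$. Then $Q_i(\zeta)+2\theta|\xi^i-\zeta|\le Q_i(\xi^i)$. So $|\xi^i-\zeta|\le H\theta/2$, and $|\zeta|\ge1/(2s)$ if $C_1$ is large. Differentiating in a coordinate $u$ with $\zeta_u>0$ gives $(W\zeta)_u\ge m_i|\zeta|-\theta$.

After shifting by $-b_i$, we may therefore apply Lemma \ref{onelevel} on the support of $\zeta$, with the vector $\zeta/|\zeta|$ and the parameter $\theta/|\zeta|$. It gives sets $A_i$ and $B_i$. Let $\omega$ and $\xi^{i+1}$ be the restrictions of $\zeta$ to $A_i\cup B_i$ and to $B_i$, respectively. The vector $\eta=\zeta-\omega$ has $|\eta|\le2s^2\theta$. From the identity
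\[
sQ_i(\zeta-\eta)+Q_i(\zeta+s\eta)=(s+1)Q_i(\zeta)+s(s+1)Q_i(\eta)
\]
and $Q_i(\zeta+s\eta)\ge0$, we get
\[
Q_i(\omega)\le(1+1/s)Q_i(\zeta)+K\theta^2\le(1+1/s)^i(i+1)K\theta^2.
\]
Let $t=m_i-b_i=r_{i+1}/r_i$, so that $m_{i+1}=b_i+2-1/t$. Expanding gives
\begin{multline*}
Q_i(\omega)=Q_{i+1}(\xi^{i+1})+\frac1t\big(t|\omega|-|\xi^{i+1}|\big)^2\\
+\sum_{u,v\in A_i}\omega_u\omega_v(b_i-W_{uv})+2\sum_{u\in A_i,\,v\in B_i}\omega_u\omega_v(b_i+1-W_{uv}).
\end{multline*}
All terms on the right are nonnegative, so each is at most $Q_i(\omega)$. The first two terms, together with $|\xi^i-\omega|\le H\theta$, give \eqref{track} for $i+1$. The last two sums are at most $H\theta^2$.

Let $V_i=A_i$ for $i<k$, and let $V_k$ consist of the remaining vertices. The total mass discarded in the construction is at most $sH\theta$. Both conclusions now follow from \eqref{track} and the bounds on the last two sums.
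\end{proof}

\subsection{Patterns with nearly extremal product}

For a map $\phi:V\to[k]$, let $x_\phi$ be the vector of measures of its fibres. Let $d(\phi)$ be the sum of $x_ux_v$ over the ordered pairs with $W_{uv}\ne T_{\phi(u)\phi(v)}$.

\begin{proposition}\label{key}
There is an absolute constant $C_0$ such that the following holds. Let $m=p/r$ with $r<s$ and $a=\lfloor m\rfloor\ge s^{C_0}$. Let $T=T_m$ and $\pi=\pi(m)$. Suppose $W$ is an $m$-sparse pattern with entries in $[a-s^4,a+s^2]$, and $x$ is a probability vector with $((\log W)x)_u\ge\pi-a^{-3}$ for all $u$. Then there is a map $\phi:V\to[k]$ such that
\begin{enumerate}[(i)]
\item $x^\top(\log W)x\le\pi-a^{-3}\big(d(\phi)+\|x_\phi-\alpha\|^2\big)$;
\item if every $s$-multiset has $S\le q_m(s)$, then $W_{uv}\le T_{\phi(u)\phi(v)}$ for all $u,v$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\gamma=a^{-1/4}$. The constants in $O^*$ will not depend on $C_0$. So we may take $C_0$ large enough that each $O^*(\gamma)$ below is smaller than any required fixed power of $1/s$.

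Let $M=a+1$ and shift by $-M$, keeping the names $W,T,m,p,b_i$. Now $b_1=-1$, and all entries lie in $[-2s^4,2s^4]$. Put
\[
f(w)=M\log(1+w/M),\qquad g(w)=w-f(w),\qquad \mu=M(\pi-\log M).
\]
On $[-2s^4,2s^4]$ we have
\[
0\le g(w)=\frac{w^2}{2M}+O^*(a^{-2}),\qquad g'(0)=0,\qquad g''(w)\ge\frac1{2M}.
\]
The hypothesis gives $(f(W)x)_u\ge\mu-2a^{-2}$, and Lemma \ref{alpha} becomes
\begin{equation}\label{conc}
\nu^\top f(T)\nu\le\mu-\|\nu-\alpha\|^2\qquad\text{whenever }|\nu|=1.
\end{equation}
Taking $\nu=y:=Y/r$ gives $\mu\ge m-y^\top g(T)y$. Hence
\begin{equation}\label{deg}
(Wx)_u\ge m-O^*(1/a)\qquad\text{for all }u.
\end{equation}

\medskip\noindent\emph{Step 1: $W$ is close to a blow-up of $T$.}
By \eqref{deg}, Lemma \ref{rough} applies with $\theta=O^*(\gamma^2)$. Let $\phi$ and $V_1,\dots,V_k$ be as in that lemma. By Lemma \ref{FKlem},
\[
x^\top g(W)x=x^\top Wx-x^\top f(W)x\le m-\mu+2a^{-2}\le y^\top g(T)y+2a^{-2}.
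\]
Multiply this by $2M$, and use $x^\top Wx=m+O^*(1/a)$ and $y^\top Ty=m$. We obtain
\[
\sum_{u,v}x_ux_v(W_{uv}-b_k)^2\le\sum_{i,l}y_iy_l(T_{il}-b_k)^2+O^*(1/a).
\]
By Lemma \ref{rough}, the pairs outside $V_k\times V_k$ already contribute the whole sum on the right, up to $O^*(\gamma^2)$. So the pairs inside $V_k\times V_k$ contribute $O^*(\gamma^2)$. Therefore $d(\phi)=O^*(\gamma^2)$.

Call $v$ \emph{typical} if $X_v=\{u:W_{uv}\ne T_{\phi(u)\phi(v)}\}$ has measure at most $\gamma$. The atypical vertices have measure $O^*(\gamma)$. The set $U_i$ of typical vertices in $V_i$ thus has measure $y_i+O^*(\gamma)$.

\medskip\noindent\emph{Step 2: every vertex is almost constant on each part.}
For $u\in V$, let $\rho_i(u)$ be the largest integer $t$ such that $\{v\in U_i:W_{uv}\ge t\}$ has measure greater than $2s\gamma$. If $u\in U_i$, then the vector $\rho(u)$ equals $T_i$.

Fix $u$ and let $j=\lceil(s-1)/r\rceil$, so that $s\le jr+1\le2s$. For each $i$, choose $jY_i$ vertices $v\in U_i$ with $W_{uv}\ge\rho_i(u)$. We choose them one at a time, each outside the sets $X_{v'}$ of all those chosen earlier. By Lemma \ref{Tfacts}, together with $u$ they form a $(jr+1)$-multiset with
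\[
S\ge q_m(jr)+j\,Y\cdot\rho(u).
\]
Since $q_m^+(jr+1)=q_m(jr)+j(p+1)$, Lemma \ref{hered} gives $Y\cdot\rho(u)\le p$.

The vertices $v$ with $W_{uv}>\rho_{\phi(v)}(u)$ have measure $O^*(\gamma)$. So the set $Z_u=\{v:W_{uv}\ne\rho_{\phi(v)}(u)\}$ satisfies
\[
(Wx)_u\le Y\cdot\rho(u)/r-x(Z_u)+O^*(\gamma).
\]
Comparing with \eqref{deg}, we conclude that
\begin{equation}\label{type}
Y\cdot\rho(u)=p\quad\text{and}\quad x(Z_u)=O^*(\gamma)\qquad\text{for all }u\in V.
\end{equation}

By Lemma \ref{hyper}, $\rho(u)=T\tau(u)$ for an integer vector $\tau(u)$ with $|\tau(u)|=1$. By \eqref{laminar}, all eigenvalues of $T$ are at most $-1$. Hence $\tau(u)$ is unique and $\|\tau(u)\|=O^*(1)$.

Let $E$ be the set of $u$ for which $\rho(u)$ is not a row of $T$. These vertices are atypical, so $x(E)=O^*(\gamma)$. For $u\notin E$, redefine $\phi(u)$ so that $\tau(u)=e_{\phi(u)}$. Only atypical vertices are affected, so \eqref{type} remains valid.

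\medskip\noindent\emph{Step 3: adjoining a copy of $T$.}
Define a pattern $W^*$ on $V\sqcup[k]$. It equals $W$ on $V$, equals $T$ on $[k]$, and has $W^*_{ui}=\rho_i(u)$.

Consider an $s$-multiset in $W^*$. An occurrence of $i\in[k]$ can be replaced by a vertex of $U_i$ lying outside $Z_u$ for every $u\in V$ in the multiset. Such a vertex exists by \eqref{type}, and the replacement does not change $S$. Repeating this, we see that every value of $S$ on $s$-multisets of $W^*$ already occurs in $W$. In particular, $W^*$ is $m$-sparse.

Put $\Delta_{uv}=W_{uv}-\tau(u)^\top T\tau(v)$. We claim that
\begin{equation}\label{copos}
\xi^\top\Delta\xi\le0\qquad\text{for all }\xi\ge0.
\end{equation}
Choose $t$ so large that $\zeta=tY-\sum_u\xi_u\tau(u)\ge0$. The vector $(\xi,\zeta)$ has sum $tr$. The quadratic form of $W^*$ takes on it the value $\xi^\top\Delta\xi+t^2Y^\top TY=\xi^\top\Delta\xi+m(tr)^2$. Lemma \ref{FKlem} now gives \eqref{copos}.

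\medskip\noindent\emph{Step 4: proof of (i).}
Let $\nu=\sum_ux_u\tau(u)$ and $\Xi_{uv}=g(W_{uv})-\tau(u)^\top g(T)\tau(v)$. Then $\Xi_{uv}=O^*(1/a)$. By \eqref{conc} and \eqref{copos},
\begin{equation}\label{split}
x^\top f(W)x=\nu^\top f(T)\nu+x^\top\Delta x-x^\top\Xi x\le\mu-\|\nu-\alpha\|^2-x^\top\Xi x.
\end{equation}
We bound $x^\top\Xi x$ from below, considering three kinds of pairs.

For $u,v\notin E$, convexity gives $\Xi_{uv}\ge g'(T_{\phi(u)\phi(v)})\Delta_{uv}+\Delta_{uv}^2/(4M)$. By \eqref{laminar} with $\varphi=g'$, the sum
\[
\sum_{u,v\notin E}x_ux_v\,g'(T_{\phi(u)\phi(v)})\Delta_{uv}
\]
is a nonnegative combination of numbers $-\xi^\top\Delta\xi$, where each $\xi$ is a restriction of $x$. By \eqref{copos}, this sum is nonnegative.

For $u\in E$, we use \eqref{type} and Lemma \ref{hyper} to get
\begin{align*}
\sum_{v\notin E}x_v\Xi_{uv}
&=\sum_iy_i\Big(g(\rho_i(u))-\sum_l\tau_l(u)g(T_{li})\Big)+O^*(\gamma/a)\\
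&=\frac1{2Mr}\Big(\|\rho(u)\|_Y^2-\sum_l\tau_l(u)\|T_l\|^2_Y\Big)+O^*(\gamma/a)
\ \ge\ \frac1{Mr}-O^*(\gamma/a).
\end{align*}

Finally, the pairs inside $E$ contribute $O^*(x(E)\gamma/a)$. Adding the three contributions and using \eqref{split}, we have
\begin{equation}\label{gap}
\mu-x^\top f(W)x\ge\|\nu-\alpha\|^2+\frac{x(E)}{Mr}+\frac1{4M}\sum_{u,v\notin E}x_ux_v\Delta_{uv}^2 .
\end{equation}
Now $\|x_\phi-\nu\|=O^*(x(E))$, and $d(\phi)\le2x(E)+\sum_{u,v\notin E}x_ux_v\Delta_{uv}^2$. So $d(\phi)+\|x_\phi-\alpha\|^2$ is at most $O^*(a)$ times the right side of \eqref{gap}. Dividing by $M$ and undoing the shift gives (i).

\medskip\noindent\emph{Step 5: proof of (ii).}
By Step 3, every $s$-multiset of $W^*$ has $S\le q_m(s)$. By \eqref{type} and Lemma \ref{Tfacts}, every multiset $z$ of $W^*$ satisfies $\sum_iY_i(W^*z)_i=p|z|$. So some $i\in[k]$ has $(W^*z)_i\ge\lceil m|z|\rceil$. Extending $z$ one vertex at a time shows that $S(z)\le q_m(|z|)$ whenever $|z|\le s$.

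Since $r+1\le s$, Lemma \ref{row} gives $E=\emptyset$. Given $u,v\in V$, take the multiset $Y+e_{\phi(u)}$. Replace one copy of $\phi(u)$ by $u$, and then one copy of $\phi(v)$ by $v$. The result has $S=q_m(r+1)+W_{uv}-T_{\phi(u)\phi(v)}$. This is at most $q_m(r+1)$, which proves (ii).
\end{proof}

\section{Extremal Results}

We now prove Theorem \ref{main} with $C=C_0+2$, where we may assume that $C_0\ge5$ is an integer. Let $m=m(s,q)$, $a=\lfloor m\rfloor\ge s^{C_0}$, $T=T_m$ and $\pi=\pi(m)$. Implicit constants in this section may depend on $s$ and $q$.

By Lemma \ref{Tfacts}, the blow-ups of $T$ on $[n]$ lie in $F(n,s,q)$. Let $\Pi_n$ be the largest product of such a blow-up. Add a vertex to a blow-up on $n-1$ vertices, placing it in part $i$ with probability $\alpha_i$. By Lemma \ref{alpha}, the expected increase of $\log P$ is $\pi(n-1)$. Hence
\begin{equation}\label{lower}
\Pi_n\ge e^{\pi(n-1)}\Pi_{n-1}\qquad\text{and}\qquad\Pi_n\ge e^{\pi\binom n2}.
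\end{equation}
Together with Lemma \ref{alpha}, this also shows that the part proportions of any member of $\TT_m(n)$ are $\alpha+o(1)$.

Call a vertex of an $n$-vertex multigraph \emph{light} if the product of the multiplicities at that vertex is less than $e^{(\pi-a^{-3}/2)(n-1)}$.

\begin{lemma}\label{graph}
There is $n_0$ such that the following holds. Suppose $n\ge n_0$ and $G\in F(n,s,q)$ has no light vertex. Then there is a blow-up $H$ of $T$ on $[n]$, with part proportions $\nu$, such that
\[
\log P(G)\le\frac{n^2}2\Big(\pi-a^{-3}\big(d+\|\nu-\alpha\|^2\big)\Big),
\]
where $dn^2$ is the number of pairs on which $G$ and $H$ differ. If $q=q_m(s)$, then also $G\le H$.
\end{lemma}
\begin{proof}
By the AM--GM inequality and $\pi\ge\log a$, every vertex has degree at least $(a-1)(n-1)$. So a set of $i<s$ vertices sends at least $i(a-1)(n-1)-2q$ edges to its complement. For large $n$, some outside vertex therefore sends it at least $i(a-1)$ edges. Extending any pair $uv$ to an $s$-set in this way gives
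\[
w(uv)+(a-1)\Big(\binom s2-1\Big)\le q<(a+1)\binom s2 .
\]
Thus $w(uv)\le a+s^2$.

Define a pattern on $[n]$ by $W_{uu}=a-s^4$, and $W_{uv}=\max\{w(uv),a-s^4\}$ for $u\ne v$. An $s$-multiset that repeats a vertex, or contains a pair whose multiplicity was raised, has
\[
S\le(a+s^2)\binom s2-s^4<a\binom s2\le q.
\]
So all $s$-multisets have $S\le q$, and $W$ is $m$-sparse. For large $n$, Proposition \ref{key} applies with $x$ uniform. Let $H$ be the blow-up given by $\phi$.

All entries of $T$ exceed $a-s^4$. So wherever $G$ differs from $H$, so does $W$, and hence $d\le d(\phi)$. The lemma follows because $\log P(G)\le\frac{n^2}2x^\top(\log W)x$ and $w\le W$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
Let $G\in F(n,s,q)$ with $n\ge n_0$ and $P(G)>0$. For a multigraph on $i$ vertices, put $\Psi=\log P-\pi\binom i2$. Delete light vertices from $G$ one at a time, until none is left or only $n_0$ vertices remain. Let $G'$ be the result, and let $t$ be the number of deletions.

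Deleting a light vertex from an $i$-vertex multigraph increases $\Psi$ by more than $a^{-3}(i-1)/2$. Also $\Psi(G')\le O(n)$, by Lemma \ref{graph} or because $G'$ has $n_0$ vertices. Therefore
\begin{equation}\label{del}
\Psi(G)+a^{-3}t(n-1)/4\le\Psi(G')\le O(n).
\end{equation}
Together with \eqref{lower}, this gives $\expi(n,s,q)=e^{\pi\binom n2+O(n)}$.

Suppose $q=q_m(s)$, $n$ is large and $P(G)\ge\Pi_n$. Then $\Psi(G)\ge0$, so $t=O(1)$ by \eqref{del}. Lemma \ref{graph} gives a blow-up $H\ge G'$, so $P(G')\le\Pi_{n-t}$. If $t>0$, then \eqref{lower} and \eqref{del} give $P(G)<\Pi_n$, a contradiction. Hence $G\le H$, and $P(G)\ge\Pi_n$ forces $G=H\in\TT_m(n)$. This proves (Extremal).

Finally, suppose $\Psi(G)\ge-\epsilon\pi\binom n2$, where $\epsilon$ is small and $n$ is large in terms of $\epsilon$. By \eqref{del}, $t=O(\epsilon n)$. By Lemma \ref{graph}, $G'$ differs on $O(\epsilon n^2)$ pairs from a blow-up of $T$ with part proportions $\alpha+O(\sqrt\epsilon)$. Restoring the deleted vertices and moving $O(\sqrt\epsilon\,n)$ vertices between parts turns this blow-up into a member of $\TT_m(n)$. So $G$ is $O(\sqrt\epsilon)$-close to $\TT_m(n)$, which proves (Stability). \qed

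\section{Counterexamples for smaller $q$}

In both cases of Theorem \ref{counter} we construct a pattern $W$ with positive entries in which all $s$-multisets have $S\le q$. Its blow-ups show that $\log\expi(s,q)\ge x^\top(\log W)x$ for every probability vector $x$.

For $m=a+\frac1{d+2}$ we have $(b_1,b_2)=(a,a-d)$. Writing $\ell=\log(1+1/a)$, Definition \ref{def:T} gives
\begin{equation}\label{pi2}
\pi(m)-\log a=\frac{\ell^2}{\ell+\log\frac{a+1}{a-d}}.
\end{equation}

\noindent{\bf Proof of Theorem \ref{counter}(i).}
Here $q=a\binom s2+s-1$. Let $c=\lceil d/2\rceil+10$. The pattern $W$ has vertices $o$ and $u_i,v_i$ for $1\le i\le20$. Put
\[
W_{oo}=a-c,\qquad W_{u_iu_i}=W_{v_iv_i}=a-1,\qquad W_{ou_i}=W_{u_iv_i}=a+1,
\]
and let all other entries equal $a$.

Let $z$ be an $s$-multiset, and put $h=z_o$ and $t_i=z_{u_i}-z_{v_i}$. Since $t_i(h-t_i)\le\lfloor h^2/4\rfloor\le\binom h2$,
\[
S(z)-a\binom s2=\frac{(h+1)(s-h)}2+\frac12\sum_it_i(h-t_i)-c\binom h2
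\le\frac{(h+1)(s-h)}2-\frac d2\binom h2.
\]
The last expression equals $s-1+\frac{h-1}2\big(s-2-h-\frac{dh}2\big)$. As $s=d+3$, this is at most $s-1$ for every $h\in\mathbb N$. So $S(z)\le q$.

Give $o$ the weight $y=1/(2a\log2)$, and divide the remaining weight equally among the other vertices. Since $c\le a/2+11$, as $d\to\infty$ we have
\begin{align*}
x^\top(\log W)x-\log a&=y^2\log\Big(1-\frac ca\Big)+y(1-y)\ell+\frac{(1-y)^2}{40}\log\Big(1-\frac1{a^2}\Big)\\
&\ge\Big(\frac1{4\log2}-\frac1{40}-o(1)\Big)a^{-2}>0.335\,a^{-2}.
\end{align*}
On the other hand $a-d\le a/21$, so \eqref{pi2} is at most $a^{-2}/\log21<0.33\,a^{-2}$. \qed

\medskip
The second construction uses the Clebsch graph. The idea of using strongly regular graphs as patterns in this problem comes from \cite{FMSS}, where a Petersen pattern is shown to be optimal for a range of $q$ with $a=2$.

\medskip
\noindent{\bf Proof of Theorem \ref{counter}(ii).}
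Let $\Gamma$ be the adjacency matrix of the Cayley graph of $\mathbb F_2^4$ generated by the four unit vectors and their sum. A character of weight $t$ has eigenvalue $4-2t+(-1)^t$. So the constant vector has eigenvalue $5$, and all other eigenvalues are at most $1$.

For an integer $N\ge1$, define a pattern on $\mathbb F_2^4\times[N]$ by
\[
W=aJ+(\Gamma-I)\otimes J_N-I,
\]
where $J$ and $J_N$ are all-one matrices. Its entries are at least $a-2\ge1$. Let $z$ be an $s$-multiset, and let $\bar z$ be its projection to $\mathbb F_2^4$. If $s\ge36N$, then
\[
S(z)-a\binom s2=\frac{\bar z^\top(\Gamma-I)\bar z-\|z\|^2}2+s\le\frac{s^2}8-\frac{s^2}{32N}+s\le\frac14\binom s2 .
\]
Thus $S(z)\le m\binom s2\le q$.

Write $\log\frac a{a-1}=\lambda_1\ell$ and $\log\frac{a-1}{a-2}=\lambda_2\ell$. Then $1<\lambda_1<2$, and $\lambda_2>2\lambda_1-1$ because $\log(1+1/t)$ is strictly convex. For uniform $x$, a direct computation and \eqref{pi2} give
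\[
x^\top(\log W)x-\log a=\frac{(5-\lambda_1-\lambda_2/N)\,\ell}{16},\qquad
\pi(m)-\log a=\frac\ell{2+\lambda_1+\lambda_2}<\frac\ell{1+3\lambda_1}.
\]
Since $(5-\lambda_1)(1+3\lambda_1)-16=(\lambda_1-1)(11-3\lambda_1)>0$, the first quantity exceeds the second once $N$ is large in terms of $a$. \qed

\end{document}
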